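\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The $SU(3)$ Toda system in the disk]{Symmetry, uniqueness and exact solvability for the $SU(3)$ Toda system in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of the Dirichlet $SU(3)$ Toda system in the disk is radial as soon as one of its two masses is at most $4\pi$, and that this threshold is optimal. As a consequence, the solution is unique in the whole coercive range. We also find all the masses for which a solution exists, and the best additive constant and all the extremals in the associated Moser--Trudinger inequality. The argument rests on two positive quadratic forms in the Taylor coefficients of a holomorphic curve.
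\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $SU(3)$ Toda system
\begin{equation}\label{toda}
\left\{\begin{array}{ll}
-\Delta u_1=2\rho_1\dfrac{e^{u_1}}{\int_Be^{u_1}}-\rho_2\dfrac{e^{u_2}}{\int_Be^{u_2}}&\mbox{in }B,\vspace{0.15cm}\\
-\Delta u_2=2\rho_2\dfrac{e^{u_2}}{\int_Be^{u_2}}-\rho_1\dfrac{e^{u_1}}{\int_Be^{u_1}}&\mbox{in }B,\vspace{0.15cm}\\
u_1=u_2=0&\mbox{on }\p B,
\end{array}\right.
\end{equation}
where $B\subset\C$ is the unit disk and $\rho_1,\rho_2>0$ are the masses. The system describes holomorphic curves in $\C\mathbb P^2$ and appears in non-abelian Chern--Simons theory. Its solutions, which are smooth in $\overline B$, are the critical points in $H^1_0(B)^2$ of
$$
J_{\rho_1,\rho_2}(u)=\frac13\int_B\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right)-\sum_{i=1}^2\rho_i\log\Big(\frac1\pi\int_Be^{u_i}\Big).
$$
This functional is coercive for $\rho_1,\rho_2<4\pi$, see \cite{jw1}. We address three questions: symmetry and uniqueness, solvability, and the sharp lower bound for the energy.

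\subsection{Symmetry and uniqueness}
For the scalar mean field equation, all solutions in the disk are radial \cite{gnn}, and uniqueness holds on simply connected domains in the whole coercive range \cite{suz}. The system \eqref{toda} is not cooperative, so the moving plane method does not apply to it.

Gui, Jevnikar and Moradifam \cite{gjm} obtained the first uniqueness result for Toda systems, by adapting the Sphere Covering Inequality of \cite{gm}. They considered the system without normalizing integrals and with equal boundary data, and showed that the two components coincide when the total mass is at most $8\pi/3$. Bartolucci, Jevnikar, Jin, Lin and Liu \cite{bjjll} then proved uniqueness for \eqref{toda} on bounded domains when $\rho_1,\rho_2\le8\pi/3$. They asked whether uniqueness persists in the whole coercive range. To our knowledge their bound has remained the best available, even in the disk.

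To state our results we set
\begin{equation}\label{ab}
\rho_1=4\pi(1+\a),\qquad\rho_2=4\pi(1+\b).
\end{equation}
Suppose that
\begin{equation}\label{adm}
\a,\b\in(-1,1),\qquad\tau\in(0,1),\qquad\tau\b=(1-\tau)\a,
\end{equation}
and consider the functions
\begin{align*}
P_1&=\tfrac\tau2(1-\a)(1-\b)+(1-\tau)(1-\a^2)|z|^2+\tfrac\tau2(1+\a)(1+\b)|z|^4,\\
P_2&=\tfrac{1-\tau}2(1-\a)(1-\b)+\tau(1-\b^2)|z|^2+\tfrac{1-\tau}2(1+\a)(1+\b)|z|^4.
\end{align*}
On $\p B$ we have $P_1=P_2=1$, $\p_\nu P_1=2(1+\a)$ and $\p_\nu P_2=2(1+\b)$. Moreover,
\begin{equation}\label{P}
\Delta\log P_1=4\tau(1-\a^2)\frac{P_2}{P_1^2},\qquad\Delta\log P_2=4(1-\tau)(1-\b^2)\frac{P_1}{P_2^2}.
\end{equation}
We thus recover the familiar radial solutions of \eqref{toda},
\begin{equation}\label{rad}
u_1=\log\frac{P_2}{P_1^2},\qquad u_2=\log\frac{P_1}{P_2^2}.
\end{equation}
Condition \eqref{adm} means that either $\a\b>0$ and $\tau=\a/(\a+\b)$, or $\a=\b=0$ and $\tau$ is free. Our main result is the following.

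\begin{thm}\label{thm1}
Suppose $\min\{\rho_1,\rho_2\}\le4\pi$. Then every solution of \eqref{toda} is radially symmetric, and it is given by \eqref{rad} for some $\tau$ satisfying \eqref{adm}. In particular:
\begin{itemize}
\item[1.] if $\rho_1,\rho_2<4\pi$, then \eqref{toda} has exactly one solution;
\item[2.] if $\rho_1=\rho_2=4\pi$, the solutions form the curve \eqref{rad} with $\a=\b=0$ and $\tau\in(0,1)$.
\end{itemize}
\end{thm}

This answers the question of \cite{bjjll} in the disk. In contrast with the scalar case, a restriction on the masses is necessary for symmetry, and ours is optimal.

\begin{thm}\label{thm2}
There exists $\rho^*>4\pi$ such that \eqref{toda} has a non-radial solution whenever $\rho_1=\rho_2\in(4\pi,\rho^*)$.
\end{thm}

\subsection{Solvability}
Battaglia and Malchiodi \cite{bm} deduced from the Pohozaev identity that \eqref{toda} has no solution outside the ellipse
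$$
\rho_1^2-\rho_1\rho_2+\rho_2^2<4\pi(\rho_1+\rho_2).
$$
The ellipse contains open sets where $\rho_1<4\pi<\rho_2$, and others where $\rho_2>8\pi$. In such regions the Leray--Schauder degree gives no solution. We refer to \cite{lwy} for the Dirichlet problem and to \cite{llwyz,hwz} for recent degree formulas. The next result settles the question for all masses, including the critical ones.

\begin{thm}\label{thm3}
Problem \eqref{toda} has a solution if and only if
$$
(\rho_1,\rho_2)\in(0,4\pi)^2\ \cup\ \{(4\pi,4\pi)\}\ \cup\ (4\pi,8\pi)^2.
$$
\end{thm}

\subsection{The Moser--Trudinger inequality}
Jost and Wang \cite{jw1} proved the Moser--Trudinger inequality for the Toda system with an unspecified additive constant. In the disk we can compute this constant.

\begin{thm}\label{thm4}
For all $u_1,u_2\in H^1_0(B)$,
$$
\sum_{i=1}^2\log\Big(\frac1\pi\int_Be^{u_i}\Big)\le\frac1{12\pi}\int_B\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right)+2-2\log2.
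$$
Equality holds exactly for the functions \eqref{rad} with $\a=\b=0$ and $\tau\in(0,1)$.
\end{thm}

The scalar counterpart is due to Carleson and Chang \cite{cc}, and it has no extremals.

\begin{rem}
Our proofs use both the geometry of the disk and the rank of the system. We make no claim for other domains or for higher rank, and we do not determine the number of solutions in $(4\pi,8\pi)^2$.
\end{rem}

We start from the holomorphic curve $f$ associated with a solution and from its third order differential equation. These are standard tools in the classification of entire solutions \cite{jw2,lwye}. Under the Dirichlet condition, $f$ maps $\p B$ into the unit sphere of $\C^3$, and its holomorphic invariants become polynomials in the normal derivatives of the solution and their tangential derivatives. One of the resulting equations is a two-component analogue of the stationary Benjamin--Ono equation, whose periodic solutions are built from Poisson kernels \cite{at}. This suggests comparing the normal derivative with a Poisson kernel. The new step is an exact identity, Lemma \ref{lem:id}, which expresses a sum of two non-negative quadratic forms in $f$ through the error in this comparison. When $\rho_1\le4\pi$, the identity forces $f$ to be a quadratic polynomial.

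Section \ref{sec2} contains the boundary identities. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorem \ref{thm3} in Section \ref{sec4}, and Theorems \ref{thm2} and \ref{thm4} in Section \ref{sec5}.

\medskip
\begin{center}\textbf{Notation}\end{center}

On $\p B$ we write $z=e^{i\theta}$ and $D=-i\p_\theta$, so that $Dz^k=kz^k$. The Fourier coefficients of a function $g$ on $\p B$ are $g_k$, and its mean is $[g]=g_0$. The Hermitian product of $\C^3$ is $(\cdot,\cdot)$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(d\theta/2\pi)$ or to $\ell^2$. All products are linear in the first entry. Since the solutions are smooth, all the series below converge absolutely.

\section{The boundary identities}\label{sec2}

Let $(u_1,u_2)$ solve \eqref{toda}, let $\a,\b>-1$ be as in \eqref{ab}, and put
$$
\varphi_1=-\frac{2u_1+u_2}3,\qquad\varphi_2=-\frac{u_1+2u_2}3,\qquad c_i=\Big(\frac{\rho_i}{4\int_Be^{u_i}}\Big)^{1/2}.
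$$
Then $\p\bar\p\varphi_i=c_i^2e^{u_i}$. On $\p B$ define
$$
a=\tfrac12\p_\nu\varphi_1-1,\qquad b=\tfrac12\p_\nu\varphi_2-1,\qquad g=a^2-ab+b^2,
$$
so that $[a]=\a$ and $[b]=\b$. Exchanging $u_1$ and $u_2$ exchanges $(a,c_1)$ and $(b,c_2)$.

We recall the construction of the holomorphic curve. Let
$$
(h_1,h_2,h_3)=\tfrac12(\varphi_1,\ \varphi_2-\varphi_1,\ -\varphi_2),\qquad\gamma_j=c_je^{h_{j+1}-h_j}=c_je^{u_j/2}\quad(j=1,2),
$$
and let $\gamma_0=\gamma_3=0$. Consider the linear system
\begin{equation}\label{frame}
\p e_j=(\p h_j)e_j+\gamma_je_{j+1},\qquad\bar\p e_j=-(\bar\p h_j)e_j-\gamma_{j-1}e_{j-1},\qquad j=1,2,3.
\end{equation}
Its compatibility conditions are $2\p\bar\p h_j=\gamma_j^2-\gamma_{j-1}^2$, and they hold by \eqref{toda}. The connection is skew-Hermitian and traceless. Hence \eqref{frame} has a smooth solution $(e_1,e_2,e_3):\overline B\to SU(3)$.

The map $f=e^{h_1}e_1$ is holomorphic and $|f|^2=e^{\varphi_1}$. Also $f'=c_1e^{h_2}e_2$ modulo $e_1$, and $f''=c_1c_2e^{h_3}e_3$ modulo $e_1,e_2$. Therefore
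\begin{equation}\label{wr}
\det(f,f',f'')=c_1^2c_2\neq0.
\end{equation}
Since this determinant is constant, Cramer's rule gives $f'''=W_2f'+W_3f$, with $W_2,W_3$ holomorphic in $B$ and smooth in $\overline B$.

\begin{lem}\label{lem:RT}
On $\p B$ let $y=\bar zf$ and
\begin{align*}
T&=D(a+b)+g+c_1^2+c_2^2-1,\\
R&=D^2a+\tfrac32D(a^2)+a^3-a+c_1^2(a+b).
\end{align*}
Then $y$ and $e_2$ are orthonormal, and
\begin{gather}
Dy=ay+c_1e_2,\qquad(D^3-D)y=Ry+c_1Te_2,\label{Dy}\\
T=z^2W_2,\qquad R=(a+1)T+z^3W_3.\label{hol}
\end{gather}
\end{lem}

\begin{proof}
On $\p B$ we have $h_j=0$ and $D=z\p-\bar z\bar\p$. Setting $\tilde e=ze_3$, we get from \eqref{frame}
$$
Dy=ay+c_1e_2,\qquad De_2=(b-a)e_2+c_1y+c_2\tilde e,\qquad D\tilde e=-b\tilde e+c_2e_2.
$$
Thus $D^2y=(Da+a^2+c_1^2)y+c_1be_2+c_1c_2\tilde e$, and one more differentiation gives \eqref{Dy}. Next, $z^3f'''=z(D^3-D)y$ and $zf'=z(Dy+y)$. The equation for $f$ therefore reads
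$$
(D^3-D)y=z^2W_2(Dy+y)+z^3W_3y,
$$
and \eqref{hol} follows by comparing components.
\end{proof}

By \eqref{hol}, $T_k=0$ for all $k\le1$. The equation $T_0=0$ is the Pohozaev identity
\begin{equation}\label{poh}
\sigma+V+c_1^2+c_2^2=1,
\end{equation}
where
$$
\sigma=\a^2-\a\b+\b^2,\qquad V=2\sum_{k\ge1}\left(|a_k|^2-\Re(a_k\bar b_k)+|b_k|^2\right).
$$
For $k\ge1$, the equation $T_{-k}=0$ gives $k(a_k+b_k)=g_k$. Hence $T_k=2k(a_k+b_k)=2g_k$. Since $T_1=0$, $g\ge0$ and $[g]<1$, we obtain
\begin{equation}\label{Tk}
a_1+b_1=0,\qquad|T_k|\le2\quad\mbox{for all }k.
\end{equation}
After a rotation we may assume $a_1=r\ge0$, and we put $x=r^2$. Then
\begin{equation}\label{V}
V\ge6x+\frac32\max\Big\{\sum_{k\ge2}|a_k|^2,\ \sum_{k\ge2}|b_k|^2\Big\},\qquad\mbox{so that}\quad x<\frac16.
\end{equation}
We shall also use the numbers
$$
\kappa_1=\a^3-\a+c_1^2(\a+\b),\qquad\kappa_2=\b^3-\b+c_2^2(\a+\b).
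$$
By \eqref{poh} they satisfy
\begin{equation}\label{kappa}
\kappa_1+\kappa_2=-(\a+\b)V.
\end{equation}

The next lemma is the source of positivity. Write $f=\sum_{m\ge0}f_mz^m$, and set
$$
v_l=\left(\sqrt m\,f_{m+l}\right)_{m\ge1}\in\ell^2(\C^3),\qquad K=\overline R=R-3D(a^2).
$$

\begin{lem}\label{lem:v}
We have $\|v_0\|^2=1+\a$ and $\la v_l,v_0\ra=a_l$ for $l\ge1$. Moreover, for $j\ge0$,
\begin{equation}\label{K}
K_j=6\sum_{l\ge2}(l-1)\la v_{l+j},v_l\ra=\sum_{l\ge2}\overline{T_l}\,a_{l+j}.
\end{equation}
\end{lem}

\begin{proof}
The first two claims follow by taking Fourier coefficients in $|f|^2=1$ and $(Df,f)=a+1$. By \eqref{Dy} we have $K=(f,z^3f''')$, so
$$
K_j=\sum_mm(m-1)(m-2)(f_{m+j},f_m).
$$
Since $m(m-1)(m-2)=6\sum_{l=2}^{m-1}(l-1)(m-l)$, this is the first equality in \eqref{K}. The second one follows by conjugating \eqref{hol}.
\end{proof}

\begin{lem}\label{lem:quad}
If $f_m=0$ for all $m\ge3$, then \eqref{adm} and \eqref{rad} hold for some $\tau$.
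\end{lem}

\begin{proof}
In this case $(D^3-D)y=0$, so $R=T=0$. Taking imaginary parts, we see that $a^2$ and $a+b$ are constant. Thus $a\equiv\a$, $b\equiv\b$ and $V=0$. Then $\kappa_1=R=0$, and $\kappa_2=0$ by \eqref{kappa}. That is,
$$
c_1^2(\a+\b)=\a(1-\a^2),\qquad c_2^2(\a+\b)=\b(1-\b^2).
$$
If $\a+\b=0$, then $\a^2<1/3$ by \eqref{poh}, so $\a=\b=0$. In this case we set $\tau=c_1^2\in(0,1)$. Suppose now $\a+\b\ne0$. If $\a\ge1$, the two sides of the first equation cannot agree, because $\a+\b>0$. Thus $\a<1$, and likewise $\b<1$. It follows that $\a$ and $\b$ have the sign of $\a+\b$, and we set $\tau=\a/(\a+\b)$. In both cases \eqref{adm} holds and $c_1^2=\tau(1-\a^2)$.

Since $|f|^2$ and $(Df,f)$ are constant on $\p B$, the vectors $f_0,f_1,f_2$ are mutually orthogonal. Their lengths are determined by
$$
|f_0|^2+|f_1|^2+|f_2|^2=1,\qquad|f_2|^2-|f_0|^2=\a,\qquad|f_0|^2+|f_2|^2=\|Dy\|^2=\a^2+c_1^2.
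$$
This gives $e^{\varphi_1}=|f|^2=P_1$. Now \eqref{P} and $\p\bar\p\varphi_1=c_1^2e^{u_1}$ give the formula for $u_1$, and $u_2=-3\varphi_1-2u_1$ gives the one for $u_2$.
\end{proof}

\section{Radial symmetry}\label{sec3}

In this section we assume $\rho_1\le4\pi$, that is, $-1<\a\le0$. No condition is imposed on $\rho_2$. Put
$$
t=1+x,\qquad\lambda=\frac{1-x}{1+x},\qquad w=|1-rz|^2,\qquad F=\frac{rz}{1-rz},\qquad q=F+\overline F.
$$
The function $1+q=(1-x)/w$ is the Poisson kernel at the point $r$. We decompose
$$
a=\a+q+\e,\qquad\e=E+\overline E,\qquad E=\sum_{k\ge2}(a_k-r^k)z^k,
$$
and we measure the error by
$$
\d=(1-rz)E=\sum_{k\ge2}\d_kz^k,\qquad\d_k=a_k-ra_{k-1},\qquad H=\sum_{k\ge2}(k-1)|\d_k|^2.
$$

Let $\hat v_l=v_l-rv_{l-1}$, so that $\la\hat v_l,v_0\ra=\d_l$ for $l\ge2$. Our two quadratic forms are
\begin{align*}
M&=tK_0-2r\Re K_1=6\sum_{l\ge2}\left(\|v_l\|^2+(l-2)\|\hat v_l\|^2\right),\\
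Q&=\sum_{m\ge4}m(m-1)(m-2)(m-3)|f_m-rf_{m-1}|^2=12\sum_{l\ge3}(l-1)(l-2)\|\hat v_l\|^2.
\end{align*}
The second expression for $M$ follows from \eqref{K} and
$$
t\|v_l\|^2-2r\Re\la v_{l+1},v_l\ra=\|\hat v_{l+1}\|^2+\|v_l\|^2-\|v_{l+1}\|^2.
$$
The one for $Q$ follows from $\sum_{l=3}^{m-1}\binom{l-1}2(m-l)=\binom m4$. Since $\|v_0\|^2=1+\a\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
M\ge6S,\qquad Q\ge12\sum_{l\ge3}(l-1)(l-2)|\d_l|^2,
\end{equation}
where $S=\sum_{l\ge2}\left(|a_l|^2+(l-2)|\d_l|^2\right)$.

\begin{lem}\label{lem:id}
The following two identities hold:
\begin{equation}\label{I}
\begin{aligned}
M-6S={}&t\kappa_1+6x\a(2-\a)+6\a\|\d\|^2-6H\\
&+6\Re\sum_{j<k}r^{k-j}\d_k\bar\d_j+6\Re\la\d,E\d\ra,
\end{aligned}
\end{equation}
\begin{equation}\label{II}
\begin{aligned}
Q+\Big(\frac2t-\a\Big)(M-6S)+\frac{12}tH={}&\frac{6\a x}t(3-x-2\a)+6\a\sum_k(2k-2+\lambda)|\d_k|^2\\
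&+12\Re\sum_{j<k}\Big(j-\frac xt\Big)r^{k-j}\d_k\bar\d_j\\
&+2\Re\Theta+6\Re\la Y,E^2\ra.
\end{aligned}
\end{equation}
Here
$$
\Theta=\sum_{j,l\ge2}\overline{T_l}\,\d_{l+j}\bar\d_j,\qquad Y=\sum_k\big((k-1+\lambda)\d_k-r(k+1+\lambda)\d_{k+1}\big)z^k.
$$
\end{lem}

\begin{proof}
\emph{Step 1: reduction to expressions in $a$.} Put
$$
A=r\Re(a^2)_1,\qquad N=3\Re\la wD(a^2),E\ra.
$$
By the definition of $K$ and \eqref{Tk},
$$
K_0=[a^3]-\a+c_1^2(\a+\b),\qquad K_1=(a^3)_1-\tfrac32(a^2)_1.
$$
Since $w=t-r(z+\bar z)$, it follows that
\begin{equation}\label{M}
2r\Re K_1=t[a^3]-[wa^3]-3A,\qquad M=[wa^3]+3A+t(\kappa_1-\a^3).
\end{equation}

To compute $Q$, let $\tilde y=wDy-(Dw)y-2(1-x)y$. Its coefficients are
$$
\tilde y_k=\big(k-2+x(k+2)\big)y_k-r(k-2)y_{k-1}-r(k+2)y_{k+1}.
$$
As $y_k=f_{k+1}$, shifting indices gives
$$
\la(D^3-D)y,\tilde y\ra=\sum_k(k+2)(k+1)k(k-1)|y_{k+1}-ry_k|^2=Q.
$$
We evaluate the same product by \eqref{Dy}. The function $Dw$ is imaginary, and $[wT]=0$ by \eqref{hol}. Hence
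$$
Q=\big[R\,\big(wa+Dw-2(1-x)\big)\big]=\big[R\,(w\e+\a w-2+2r\bar z)\big].
$$
Using $R=K+3D(a^2)$ and $\Re R=K+\frac32D(a^2)$, we find
$$
\Re[Rw]=M-3A,\qquad r\Re R_1=r\Re K_1+3A,\qquad\Re[Rw\e]=2\Re\la K,wE\ra+N.
$$
Moreover, by the last expression in \eqref{K},
$$
\la K,wE\ra=\sum_{j\ge2}(K_j-rK_{j-1})\bar\d_j=\Theta.
$$
We now take the real part of the formula for $Q$, substitute $[R]=K_0=(M+2r\Re K_1)/t$, and use \eqref{M}. The result is
\begin{equation}\label{QZ}
Q+\Big(\frac2t-\a\Big)(M-6S)=2\Re\Theta+Z,
\end{equation}
where
$$
Z=N+(6+3\lambda-3\a)A-\lambda\big(t[a^3]-[wa^3]\big)-6\Big(\frac2t-\a\Big)S.
$$

\emph{Step 2: expansion in $\e$.} Write
\begin{gather*}
n=\|E\|^2,\qquad\omega=\|\d\|^2,\qquad\omega_1=\sum_kk|\d_k|^2,\\
\eta_0=\Re E(r),\qquad\eta_1=\Re\sum_{k\ge2}(k-1)\e_kr^k.
\end{gather*}
We use the elementary formulas
\begin{gather*}
w(\a+q)=1-x-(1-\a)w,\qquad wDq=(1-x)(F-\overline F),\\
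(q^2)_k=\Big(k-1+\frac{2x}{1-x}\Big)r^k\quad(k\ge1),\qquad\big(wD(q^2)\big)_k=2(1-x)(k-1)r^k\quad(k\ge2),\\
2r\Re\sum_k\e_{k+1}\bar\e_k=tn-\omega,\qquad2\Re\la wDE,E\ra=2\omega_1+(1-x)n-\omega.
\end{gather*}
We also use that $E$ contains only frequencies $k\ge2$, and that $[q\,E^2]=E(r)^2$. Inserting $a=\a+q+\e$, we obtain
\begin{align*}
S={}&\frac{x^2}{1-x}+2\eta_0+n+\omega_1-2\omega,\\
A={}&2\a x+\frac{2x^2}{1-x}+2t\eta_0+tn-\omega,\\
[wa^3]={}&t\a^3+6x\a(1-\a)+6(1-x)(\eta_0+n)-6(1-\a)\omega+6\Re\la wE,E^2\ra,\\
[a^3]={}&\a^3+6\a\Big(\frac x{1-x}+2\eta_0+n\Big)+\frac{6x^2}{(1-x)^2}+6\eta_1+\frac{12x\eta_0}{1-x}\\
&+6\Re\big(E(r)^2\big)+6[q|E|^2]+6\Re\la E,E^2\ra,\\
N={}&6(1-x)\Big(\eta_1+\a\eta_0+\la DE,E\ra+\Re\big(E(r)^2\big)\Big)\\
&-3(1-\a)\big(2\omega_1+(1-x)n-\omega\big)+6\Re\la wDE,E^2\ra.
\end{align*}
In the last formula, the quadratic terms come from
$$
wD\big((\a+q)\e\big)=(1-x)\big(D\e+(F-\overline F)\e\big)-(1-\a)wD\e,
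$$
and the cubic term comes from $\Re\la wD(\e^2),E\ra=2\Re[w\overline E^{\,2}DE]$.

Finally, set $\Gamma(\chi)=\sum_{j,k}\chi(j,k)\,r^{|j-k|}\d_k\bar\d_j$. Summing geometric series in $E=\d/(1-rz)$ gives
\begin{equation}\label{Gamma}
\begin{gathered}
(1-x)n=\Gamma(1),\qquad(1-x)\la DE,E\ra=\Gamma(\max\{j,k\})+xn,\\
(1-x)[q|E|^2]=\Gamma(|j-k|)+2xn.
\end{gathered}
\end{equation}

\emph{Step 3: collecting terms.} By \eqref{M} and Step 2,
$$
M-6S=t\kappa_1+6x\a(2-\a)+(6\a+3)\omega-6\omega_1+3(1-x)n+6\Re\la wE,E^2\ra.
$$
Since $\la wE,E^2\ra=\la\d,E\d\ra$, this is \eqref{I} by \eqref{Gamma}.

In $Z$, all the terms containing $\eta_0$, $\eta_1$ or $E(r)^2$ cancel, and so do the terms depending on $x$ alone. The terms containing $\a$ add up to
$$
\frac{6\a x}t(3-x-2\a)+6\a\big(2\omega_1+(\lambda-2)\omega\big).
$$
The remaining quadratic terms are
$$
6(1-x)\big(\la DE,E\ra-[q|E|^2]\big)+\frac{12x^2}tn-6\omega_1-\frac{12}t(\omega_1-2\omega)-\frac{12-6x}t\,\omega.
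$$
By \eqref{Gamma}, the first two summands equal $6\Gamma(\min\{j,k\}-x/t)$. The diagonal part of this sum is $6\omega_1-6x\omega/t$, and together with the last three summands it gives $-12H/t$. The cubic terms are $6\Re\la wDE-\lambda(t-w)E,E^2\ra$, and
$$
wDE-\lambda(t-w)E=(1-r\bar z)D\d-(1-\lambda+\lambda r\bar z)\d=Y.
$$
Thus \eqref{II} follows from \eqref{QZ}.
\end{proof}

The first identity provides an a priori bound on the error. Recall from \eqref{V} that $r<1/\sqrt6$.

\begin{lem}\label{lem:E}
We have $\|E\|\le0.46\,(1-r)$.
\end{lem}

\begin{proof}
Let $W=1-6x$. Since $\a\le0$ and $t\le2-\a$,
$$
t\kappa_1+6x\a(2-\a)\le t\big(\a^3-W\a+c_1^2(\a+\b)\big).
$$
If $\a+\b\le0$, the last bracket is at most $W|\a|-|\a|^3$. If $\a+\b>0$, then $\b>0$, and $c_1^2\le W-\sigma$ by \eqref{poh} and \eqref{V}. The bracket is then at most $W\b-\b^3$. In both cases it is at most $2(W/3)^{3/2}\le0.385\,W^{3/2}$.

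For each $m\ge1$ we have $\sum_j|\d_j||\d_{j+m}|\le H/2$. Hence, using also \eqref{Gamma},
$$
\sum_{j<k}r^{k-j}|\d_j||\d_k|\le\frac{rH}{2(1-r)},\qquad(1-x)\|E\|^2\le\frac H{1-r}.
$$
Two applications of the Cauchy--Schwarz inequality give
$$
|\la\d,E\d\ra|\le\sum_{j,k\ge2}|\e_j||\d_k||\d_{j+k}|\le\|E\|\,\|\d\|\Big(\sum_{m\ge4}(m-3)|\d_m|^2\Big)^{1/2}\le\frac12\|E\|H.
$$
As $M\ge6S$, identity \eqref{I} now yields
$$
\Big(6-\frac{3r}{1-r}-3\|E\|\Big)H\le0.385\,tW^{3/2}.
$$
Here $3r/(1-r)<2.07$. Also, by \eqref{poh} and \eqref{V},
$$
\|E\|\le\sqrt{2W/3}+\frac x{\sqrt{1-x}}\le\sqrt{2/3}\,(1-3x)+1.1\,x<0.82.
$$
So the factor in front of $H$ exceeds $1.47$.

Let $\mu=\|E\|/(1-r)$, so that $H\ge(1-x)(1-r)^3\mu^2$. We have $t\sqrt W\le1-x$. We also have $W\le\frac32(1-r)^3$, as one checks at the maximum point $r=\sqrt{3/2}-1$ of $W/(1-r)^3$. Therefore
$$
\Big(6-\frac{3r}{1-r}-3\|E\|\Big)\mu^2\le0.578.
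$$
This first gives $\mu\le0.63$. Then
$$
\frac{3r}{1-r}+3\|E\|\le\frac{3r}{1-r}+1.89\,(1-r)\le3.2,
$$
where the last bound follows from convexity in $r\in[0,1/\sqrt6]$. We conclude that $\mu^2\le0.578/2.8<0.46^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Exchanging the components if necessary, we may assume $\a\le0$. Put
$$
X_k=(k-1)|\d_k|,\qquad X=\Big(\sum_{k\ge4}X_k^2\Big)^{1/2}.
$$
By \eqref{CS} and $t\le7/6$,
\begin{equation}\label{good}
Q+\frac{12}tH\ge\sum_{k\ge2}\frac{12(k-2)+72/7}{k-1}X_k^2\ge10.28X_2^2+11.14X_3^2+11.42X^2.
\end{equation}
We estimate the last three terms of \eqref{II}. Note first that
$$
\sum_{k\ge4}|\d_k|\le\Big(\frac{\pi^2}6-\frac54\Big)^{1/2}X\le0.63X.
$$
Since $|T_l|\le2$, we get
$$
2|\Theta|\le4\sum_{k\ge j+2}|\d_j||\d_k|\le2.52\Big(X_2+\frac{X_3}2\Big)X+0.8X^2.
$$
Next we separate the cases $j=2$, $j=3$ and $j\ge4$, and use $j\le k-1$. This gives
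\begin{align*}
12\sum_{j<k}jr^{k-j}|\d_j||\d_k|&\le12rX_2X_3+\frac{8x}{\sqrt{1-x}}X_2X+\frac{6r}{\sqrt{1-x}}X_3X+\frac{4r}{1-r}X^2\\
&\le4.9X_2X_3+1.47X_2X+2.69X_3X+2.76X^2.
\end{align*}
Finally, $E^2$ contains only frequencies $k\ge4$, and $\lambda\le1$ gives
$$
\Big(\sum_{k\ge4}|Y_k|^2\Big)^{1/2}\le\Big(\frac43+\frac{3r}2\Big)X\le1.946X.
$$
By Young's inequality and Lemma \ref{lem:E},
$$
\|E^2\|\le\|E\|\sum_{k\ge2}|\e_k|\le\frac{\|E\|}{1-r}\sum_{k\ge2}|\d_k|\le0.46\Big(X_2+\frac{X_3}2+0.63X\Big).
$$
Hence
$$
6|\la Y,E^2\ra|\le5.38\Big(X_2+\frac{X_3}2\Big)X+3.39X^2.
$$
The three terms together are at most
\begin{equation}\label{bad}
4.9X_2X_3+9.37X_2X+6.64X_3X+6.95X^2\le9.95X_2^2+10.95X_3^2+11.18X^2.
\end{equation}
Here we used $9.37X_2X\le7.5X_2^2+2.93X^2$ and $6.64X_3X\le8.5X_3^2+1.3X^2$.

The first two terms on the right of \eqref{II} are non-positive, and $M\ge6S$. Comparing \eqref{good} with \eqref{bad}, we deduce that $\d=0$. Then \eqref{II} gives
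$$
Q=0,\qquad M=6S,\qquad\a x=0.
$$

Suppose $r>0$. Then $\a=0$, so $\|v_0\|=1$. The equality $M=6S$ forces $\|v_2\|=|\la v_2,v_0\ra|$, and thus $v_2=a_2v_0=xv_0$. In particular $f_3=xf_1$ and $f_4=xf_2$. On the other hand, $Q=0$ gives $f_4=rf_3$. Hence $f_2=rf_1$, which contradicts \eqref{wr} at the origin.

Therefore $r=0$. Then $S=0$, so $M=0$ and $v_2=0$. This means that $f_m=0$ for $m\ge3$, and Lemma \ref{lem:quad} concludes the proof.
\end{proof}

\section{Solvability}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm3}]
For the masses listed in the theorem, a solution is given by \eqref{rad}. Conversely, let $(u_1,u_2)$ be a solution. If $\min\{\a,\b\}\le0$, then \eqref{adm} holds by Theorem \ref{thm1}. So either $\a,\b<0$ or $\a=\b=0$. By symmetry, it remains to exclude $\a\ge1$.

Suppose $\a\ge1$. Since $\sigma<1$, we have $0<\b<1$. Also
$$
V<1-\sigma=\b(1-\b)-(\a-1)(\a+1-\b)\le\b(1-\b).
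$$
Moreover $\kappa_1>0$, so \eqref{kappa} gives $\kappa_2<-(1+\b)V$. Let $G=\sum_{k\ge1}b_kz^k$. We apply Lemma \ref{lem:v} with $j=0$ to the second component. Together with the Cauchy--Schwarz inequality, it gives
$$
\frac6{1+\b}\sum_{k\ge2}(k-1)|b_k|^2\le[b^3]-\b+c_2^2(\a+\b)=\kappa_2+6\b\|G\|^2+6\Re\la G^2,G\ra.
$$
We now use \eqref{V}, the equality $|b_1|^2=x$, and the bound
$$
\frac{6(k-1)}{1+\b}+\frac32(1+\b)\ge6+3(k-2)\qquad(k\ge2).
$$
We obtain
\begin{equation}\label{last}
6x+\sum_{k\ge2}\big(6(1-\b)+3(k-2)\big)|b_k|^2<6|\la G^2,G\ra|.
\end{equation}

On the other hand, $(G^2)_k$ is a sum of $k-1$ products, so $\sum_{k\ge2}|(G^2)_k|^2/(k-1)\le\|G\|^4$. Therefore
$$
6|\la G^2,G\ra|\le6x|b_2|+6\|G\|^4+\frac32\sum_{k\ge3}(k-1)|b_k|^2.
$$
By \eqref{V} we have $\|G\|^2\le\frac23V\le\frac23\b(1-\b)\le\frac16$. It follows that
$$
6x|b_2|\le3x,\qquad6\|G\|^4\le x+4(1-\b)\sum_{k\ge2}|b_k|^2.
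$$
Since $\frac32(k-1)\le3(k-2)$ for $k\ge3$, these estimates contradict \eqref{last}.
\end{proof}

\section{Symmetry breaking and the Moser--Trudinger inequality}\label{sec5}

Both proofs use the symmetric solutions of \eqref{toda},
$$
u_1=u_2=U_\mu=2\log\frac{1+\mu}{1+\mu|z|^2},\qquad\rho_1=\rho_2=\rho(\mu)=\frac{8\pi\mu}{1+\mu},\qquad\mu>0.
$$
Note that $\rho(1)=4\pi$.

\begin{proof}[Proof of Theorem \ref{thm2}]
We look for solutions with $u_1(z)=v(z)$ and $u_2(z)=v(-z)$. Here $v\in C^{2,1/2}(\overline B)$ vanishes on $\p B$ and satisfies $v(\bar z)=v(z)$. The system reduces to
$$
\Delta v(z)+\rho(\mu)\frac{2e^{v(z)}-e^{v(-z)}}{\int_Be^v}=0.
$$
Let $m_\mu=8\mu/(1+\mu|z|^2)^2$. The linearization at $v=U_\mu$ is Fredholm of index zero and symmetric in $L^2(B)$. On functions which are respectively even and odd under $z\mapsto-z$, it acts as
$$
\Delta\psi+m_\mu\Big(\psi-\frac{\int_Bm_\mu\psi}{\int_Bm_\mu}\Big)\qquad\mbox{and}\qquad\Delta\psi+3m_\mu\psi.
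$$

For $\mu=1$ we pass by stereographic projection to the hemisphere $\{\xi\in\mathbb S^2:\xi_3>0\}$. The two kernel equations become
$$
\Delta_{\mathbb S^2}\psi+2(\psi-\psi_*)=0\qquad\mbox{and}\qquad\Delta_{\mathbb S^2}\psi+6\psi=0,
$$
where $\psi_*$ is the mean of $\psi$ and $\psi=0$ on the equator. The first Dirichlet eigenvalue of the hemisphere is $2$, with eigenfunction $\xi_3$. Hence a solution of the first equation is rotationally symmetric, and $\psi-\psi_*$ is a multiple of $\xi_3$. This multiple has mean zero, so $\psi$ is constant and therefore vanishes. In our symmetry class, the solutions of the second equation are the multiples of $\psi_0=\xi_1\xi_3$.

The kernel is thus one-dimensional. Since $\p_\mu m_\mu>0$ in $B$ at $\mu=1$, the transversality condition $\int_B(\p_\mu m_\mu)\psi_0^2\neq0$ holds. The Crandall--Rabinowitz theorem \cite{cr} gives a continuous curve of solutions
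$$
v=U_{\mu(s)}+s\psi_0+o(s),\qquad\mu(0)=1.
$$
For small $s\ne0$ these solutions are not radial, so $\rho(\mu(s))>4\pi$ by Theorem \ref{thm1}. By continuity, the values $\rho(\mu(s))$ cover an interval $(4\pi,\rho^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The inequality of Jost and Wang \cite{jw1} states that, on $H^1(\mathbb S^2)^2$,
$$
4\pi\sum_{i=1}^2\log\int_{\mathbb S^2}e^{u_i-\bar u_i}\le\frac13\int_{\mathbb S^2}\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right)+C,
$$
where $\bar u_i$ is the mean of $u_i$. We identify $B$ with a hemisphere, extend functions by zero, and bound $\bar u_i$ by the Poincar\'e inequality. It follows that $J_{\rho,\rho}$ is coercive on $H^1_0(B)^2$ for $\rho<4\pi$, and hence it has a minimizer.

By Theorem \ref{thm1}, the minimizer for $\rho=\rho(\mu)$ with $\mu<1$ is $(U_\mu,U_\mu)$. Letting $\mu\uparrow1$, we obtain for every $u\in H^1_0(B)^2$
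$$
J_{4\pi,4\pi}(u)\ge J_{4\pi,4\pi}(U_1,U_1)=8\pi(\log2-1).
$$
Here we used $\int_B|\nabla U_1|^2=16\pi(\log2-\frac12)$ and $\int_Be^{U_1}=2\pi$. Dividing by $4\pi$ gives the inequality.

An extremal solves \eqref{toda} with $\rho_1=\rho_2=4\pi$, so it lies on the curve described in Theorem \ref{thm1}. Conversely, this is a smooth curve of critical points, and it passes through $(U_1,U_1)$ at $\tau=\frac12$. Hence $J_{4\pi,4\pi}$ is constant along it, and all its points are extremals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{at} C.J. Amick, J.F. Toland, \emph{Uniqueness and related analytic properties for the Benjamin--Ono equation: a nonlinear Neumann problem in the plane}, Acta Math. 167 (1991), 107--126.

\bibitem{bjjll} D. Bartolucci, A. Jevnikar, J. Jin, C.S. Lin, S. Liu, \emph{Non-degeneracy and uniqueness of solutions to general singular Toda systems on bounded domains}, arXiv:2207.11743.

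\bibitem{bm} L. Battaglia, A. Malchiodi, \emph{Existence and non-existence results for the $SU(3)$ singular Toda system on compact surfaces}, J. Funct. Anal. 270 (2016), 3750--3807.

\bibitem{cc} L. Carleson, S.-Y.A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. 110 (1986), 113--127.

\bibitem{cr} M.G. Crandall, P.H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{gnn} B. Gidas, W.M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{gjm} C. Gui, A. Jevnikar, A. Moradifam, \emph{Symmetry and uniqueness of solutions to some Liouville-type equations and systems}, Comm. Partial Differential Equations 43 (2018), 428--447.

\bibitem{gm} C. Gui, A. Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. 214 (2018), 1169--1204.

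\bibitem{hwz} Z. Hu, H. Wang, L. Zhang, \emph{Degree formulas for singular Toda systems of Keller--Segel type on Riemann surfaces with boundary}, arXiv:2612.00743.

\bibitem{jw1} J. Jost, G. Wang, \emph{Analytic aspects of the Toda system: I. A Moser--Trudinger inequality}, Comm. Pure Appl. Math. 54 (2001), 1289--1319.

\bibitem{jw2} J. Jost, G. Wang, \emph{Classification of solutions of a Toda system in $\mathbb R^2$}, Int. Math. Res. Not. (2002), 277--290.

\bibitem{llwyz} Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, \emph{The topological degree of the regular $SU(3)$ Toda system}, arXiv:2611.20013.

\bibitem{lwy} C.S. Lin, J. Wei, W. Yang, \emph{Degree counting and shadow system for $SU(3)$ Toda system: one bubbling}, arXiv:1408.5802.

\bibitem{lwye} C.S. Lin, J. Wei, D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. 190 (2012), 169--207.

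\bibitem{suz} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 367--397.

\end{thebibliography}

\end{document}
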